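\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\Gm{\mathbb G_m}
\def\Ga{\mathbb G_a}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\cC{\mathcal C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title[Fano threefolds of genus 12 and ternary quartics]{Fano threefolds of genus 12 with large automorphism group via ternary quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Ito, Kanemitsu, Takamatsu and Tanaka, of prime Fano threefolds of genus 12 with positive-dimensional automorphism group over an algebraically closed field. The proof is the same in all characteristics. We identify the automorphism group with the stabilizer of a linear form on ternary quartics, and classify these forms by the Hilbert--Mumford criterion. One parameter appears, with special values $1$, $2$ and $6$. The exceptional characteristics $2$ and $5$ are those in which two of these values coincide.
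\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge0$. A \emph{$V_{22}$-variety} is a smooth projective threefold $X$ over $k$ with $-K_X$ ample, of Picard rank one and index one, such that $(-K_X)^3=22$. These are the prime Fano threefolds of genus $12$, the largest genus that occurs. We write $\Aut(X)$ for the automorphism group scheme of $X$ with its reduced structure.

\subsection{The classification}

The purpose of this paper is to give a simpler proof of the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{IKTT}}]\label{thm:main}
If $X$ is a $V_{22}$-variety with $\dim\Aut(X)\ge1$, then $\Aut(X)^\circ$ is isomorphic to $\PGL_2$, $\Ga$ or $\Gm$.
\begin{enumerate}
\item The group $\PGL_2$ occurs if and only if $p\ne2,5$. The variety is then unique, and $\Aut(X)\simeq\PGL_2$.
\item The group $\Ga$ occurs if and only if $p\ne2,5$. The variety is then unique, and $\Aut(X)\simeq\Ga\rtimes\mu_4$.
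\item The isomorphism classes with group $\Gm$ are naturally in bijection with
\[
\P^1(k)\setminus\{(0:1),(1:1),(5:4),(1:0)\},
\]
and each has $\Aut(X)\simeq\Gm\rtimes\Z/2\Z$.
\end{enumerate}
\end{thm}

For $p=0$ this is the outcome of \cite{MU,Pro,DKK,KPS,KP}, and a self-contained proof is given in \cite{DFK}. The paper \cite{IKTT} also treats non-closed fields and arithmetic applications, which we do not discuss.

\subsection{Methods}

The earlier proofs choose an invariant line on $X$ and use a two-ray game to pass to a quintic curve on the quintic del Pezzo threefold. This shows only the automorphisms that preserve the line. As is pointed out in \cite{DFK}, the main difficulty in determining the groups is to find the involution in (3), which moves it. The proof in \cite{IKTT} uses two-ray games for both lines and conics, in both directions and over discrete valuation rings. It also uses Hilbert schemes of lines, results from characteristic zero, and a separate analysis for $p=2$.

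We work instead with a linear form $f$ on the space of quartics in $x,y,z$. It is canonically attached to $X$, and $\Aut(X)$ is its stabilizer in $\PGL_3$. The basic example is the form $f_c$ given by
\[
f_c(x^2z^2)=f_c(xy^2z)=1,\qquad f_c(y^4)=c,
\]
and by $0$ on the other monomials. The involution is now $x\leftrightarrow z$. Three small computations show that
\begin{itemize}
\item the form is degenerate exactly when $c=1$;
\item the associated threefold is singular exactly when $c=2$;
\item an action of $\Ga$ forces $c=6$.
\end{itemize}
The primes $5$ and $2$ in Theorem \ref{thm:main} are the prime divisors of $6-1$ and $6-2$.

The one deep result we quote is Mukai's description of an arbitrary $V_{22}$-variety as a zero locus in $\Gr(3,7)$ (Theorem \ref{thm:Mukai}), which is now known for all $p$ \cite{BKM,KT}. We use only the existence of this description, and no uniqueness or equivariance property of it. It serves only to show that our list is complete. The construction of the varieties, their automorphism groups and their pairwise non-isomorphism are proved without it. Since \cite{KT} is recent and substantial, we also show that for $p>0$ it can be replaced by the forward two-ray game for lines and a counting argument.

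Several ingredients come from characteristic zero. The relation between $V_{22}$-varieties, their conics and plane quartics is due to Mukai \cite{Muk}. Schreyer \cite{Sch} studied it through the Pfaffian resolutions of \cite{BE}; see also Appendix B of \cite{KPS} and of \cite{BKM}. The $\Gm$-invariant nets of forms appear in \cite{Don}. The closest earlier work is that of Dinew, Kapustka and Kapustka \cite{DKK}. Over $\mathbb C$, starting from Prokhorov's list and using computer algebra, they found the quartics of the $\Gm$- and $\Ga$-threefolds and deduced the involution. Here the list itself is derived from the quartics, by hand and in every characteristic.

\subsection{Organization of the paper}

Section \ref{sec:prelim} attaches a quartic to a net of alternating forms. Section \ref{sec:quartics} classifies the quartics with infinite stabilizer. Section \ref{sec:conics} recovers the quartic from the threefold. Section \ref{sec:V22} decides which of the resulting threefolds are smooth and proves Theorem \ref{thm:main}. Its last subsection contains the alternative to \cite{KT}, and may be skipped.

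\subsection*{Notation and conventions}

\begin{itemize}
\item $S=k[x,y,z]$, $W=S_1$ and $\P^2=\operatorname{Proj}S$. The space $V=k^7$ has basis $e_1,\dots,e_7$, and $\cU$ is the tautological subbundle on $\Gr(3,V)$.
\item All algebraic groups are reduced. We use Borel's fixed point theorem and the conjugacy of Borel subgroups and of maximal tori freely.
\item Let $B$ be a Borel subgroup of a connected linear algebraic group $G$. If $B$ is nilpotent, then $G=B$. If a maximal torus has dimension one, then $\dim G/B\le1$. See \cite[21.4 and 25.3]{Hum}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Nets of alternating forms}

\begin{defn}
A \emph{net} is an alternating bilinear map $A\colon V\times V\to W$, that is, an alternating $7\times7$ matrix of linear forms. It is \emph{non-degenerate} if its value $A_\sigma$ has rank $6$ at every $\sigma\in\P^2$. We denote by $X_A\subset\Gr(3,V)$ the zero scheme of the induced map $\wedge^2\cU\to W\otimes\cO$.
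\end{defn}

Locally $X_A$ is given by nine equations in a smooth variety of dimension twelve. Its tangent space at a point $U$ is
\begin{equation}\label{eq:tangent}
\{\phi\in\operatorname{Hom}(U,V/U)\mid A(v,\phi v')=A(v',\phi v)\text{ for all }v,v'\in U\}.
\end{equation}
If $X_A$ is a smooth threefold, then $-K_{X_A}$ is the Pl\"ucker class, by adjunction.

\begin{thm}[Mukai; see \cite{BKM} for $p=0$ and {\cite[Theorem 6.12]{KT}} for $p>0$]\label{thm:Mukai}
Every $V_{22}$-variety is isomorphic to $X_A$ for some non-degenerate net $A$.
\end{thm}

These references assume $\operatorname{Pic}X=\Z K_X$. This agrees with our definition, because a Fano threefold of Picard rank one has Picard group $\Z$ (see \cite{Tan1} for $p>0$).

\subsection{The quartic of a net}

\begin{defn}
A \emph{quartic} is a linear form $f\colon S_4\to k$. Let $\Delta(f)$ be the determinant of the pairing $(q,q')\mapsto f(qq')$ on $S_2$. It is an $\SL(W)$-invariant of degree $6$. We call $f$ \emph{non-degenerate} if $\Delta(f)\ne0$. Two quartics are \emph{equivalent} if they lie in the same $\GL(W)$-orbit. We denote by $G_f\subset\PGL(W)$ the stabilizer of the line $kf$.
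\end{defn}

For a non-degenerate net $A$, let $\pi=\pi_A\in V\otimes S_3$ be the column of signed $6\times6$ Pfaffians of $A$. Then $A\pi=0$, and $\pi(\sigma)$ spans $\ker A_\sigma$ for every $\sigma$. Let $I_A\subset S_3$ be the span of the entries of $\pi$.

\begin{lem}\label{lem:net}
Let $A$ and $A'$ be non-degenerate nets.
\begin{enumerate}
\item We have $\dim I_A=7$, and $W\cdot I_A$ is the kernel of a non-degenerate quartic $f_A$. Moreover $I_A=\{h\in S_3\mid f_A(hW)=0\}$. Thus $I_A$ and $kf_A$ determine each other.
\item Suppose $I_A=I_{A'}$, and write $\pi_{A'}=\rho\,\pi_A$ with $\rho\in\GL(V)$. Then $\rho^tA'\rho$ is a non-zero multiple of $A$, so $\rho(X_A)=X_{A'}$.
\end{enumerate}
In particular, $X_A\simeq X_{A'}$ if $f_A$ and $f_{A'}$ are equivalent.
\end{lem}

\begin{proof}
(1) Consider the Buchsbaum--Eisenbud complex
\begin{equation}\label{eq:BE}
0\to S(-7)\xrightarrow{\pi}V\otimes S(-4)\xrightarrow{A}V^*\otimes S(-3)\xrightarrow{\pi^t}S.
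\end{equation}
At each point of $\P^2$ it is exact, with the last map surjective. Since $H^1(\P^2,\cO(n))=0$ for all $n$, it is also exact as a complex of modules. So it is the minimal free resolution of the Artinian ring $S/J$, where $J=S\cdot I_A$. We read off $J_2=0$, $\dim J_3=7$ and $\dim J_4=21-7=\dim S_4-1$. The last term $S(-7)$ shows that the socle of $S/J$ is one-dimensional and lies in degree $4$. Hence the multiplication pairings $(S/J)_i\times(S/J)_{4-i}\to(S/J)_4$ are perfect. The cases $i=2,3$ give (1).

(2) Put $A''=\rho^tA'\rho$. Then $A''\pi=0$ and $\pi^tA''=0$. By \eqref{eq:BE}, the second equation gives $A''=AD$ for a constant matrix $D$. The first then gives $D\pi=\lambda\pi$ with $\lambda\in k$. The entries of $\pi$ are linearly independent, so $D=\lambda$.

The last assertion follows because a change of basis in $W$ does not change $X_A$.
\end{proof}

\section{Quartics with large stabilizers}\label{sec:quartics}

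For $c\ne1$ and $a,b\in k$, let $f_{c,a,b}$ be the quartic with values
\[
x^2z^2\mapsto1,\qquad xy^2z\mapsto1,\qquad y^4\mapsto c,\qquad yz^3\mapsto a,\qquad z^4\mapsto b,
\]
and $0$ on all other monomials. Put $f_c=f_{c,0,0}$. It is fixed by the involution $\iota\colon x\leftrightarrow z$ and by the torus $T\subset\PGL(W)$ of substitutions $\tau_s\colon(x,y,z)\mapsto(s^{-1}x,y,sz)$.

\begin{thm}[Classification of quartics]\label{thm:quartics}
A non-degenerate quartic $f$ with $\dim G_f\ge1$ is equivalent to some $f_c$, or to some $f_{6,a,b}$ with $4a=0$. Moreover, the following hold.
\begin{enumerate}
\item The quartics $f_c$ with $c\ne1,6$ are pairwise inequivalent. Their stabilizer is $T\rtimes\langle\iota\rangle\simeq\Gm\rtimes\Z/2\Z$.
\item If $p\ne2,5$ and $b\ne0$, then $f_{6,0,b}$ is equivalent to $f_{6,0,1}$. Its stabilizer is $\Ga\rtimes\mu_4$.
\item If $p\ne2,5$, the stabilizer of $f_6$ is $\PGL_2$.
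\end{enumerate}
\end{thm}

\subsection{Adapted flags}

Give a basis $x,y,z$ of $W$ the weights $-1,0,1$. We call a substitution \emph{triangular} if it preserves the flag $kx\subset kx+ky$. Such a substitution does not raise weights, so the span of the monomials of negative weight depends only on the flag. We say that the flag is \emph{adapted} to $f$ if $f$ vanishes on this span.

For an adapted flag, the matrix of $f(qq')$ in the basis $x^2,xy,xz,y^2,yz,z^2$ is block anti-triangular. Therefore
\begin{equation}\label{eq:Delta}
\Delta(f)=\pm f(x^2z^2)^2\,f(xy^2z)^2\,\bigl(f(x^2z^2)f(y^4)-f(xy^2z)^2\bigr).
\end{equation}
If $f$ is non-degenerate, then
\[
c=f(x^2z^2)f(y^4)/f(xy^2z)^2
\]
is defined and different from $1$. It depends only on $kf$ and the flag. After rescaling $x$ and $f$, we have $f(x^2z^2)=f(xy^2z)=1$ and $f(y^4)=c$. We then call $f$ \emph{normalized}. The diagonal part of a triangular element of $G_f$ preserves the ratio $f(x^2z^2):f(xy^2z)$, and so it lies in $T$.

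\begin{lem}\label{lem:flag}
Let $f$ be non-degenerate with $\dim G_f\ge1$. Then every connected solvable subgroup of $G_f$ fixes an adapted flag.
\end{lem}

\begin{proof}
Since $\Delta(f)\ne0$, the preimage of $G_f$ in $\SL(W)$ acts on $kf$ by sixth roots of unity. So the vector $f$ has infinite stabilizer in $\SL(W)$, and is not stable. By the Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK}, there is a non-trivial one-parameter subgroup $\lambda$ of $\SL(W)$ such that $\bar f=\lim_{s\to0}f\circ\lambda(s)$ exists.

Let $x,y,z$ be an eigenbasis for $\lambda$, with weights $n_1\le n_2\le n_3$ of sum zero. The quartic $\bar f$ is $\lambda$-invariant and $\Delta(\bar f)=\Delta(f)\ne0$. Hence $S_2$ is a self-dual representation of $\lambda$. Its extreme weights are $2n_1$ and $2n_3$, so $n_1=-n_3$ and $n_2=0$. The existence of the limit now says that $kx\subset kx+ky$ is adapted.

Thus the adapted flags form a non-empty closed $G_f$-stable subset of the flag variety, and Borel's fixed point theorem applies.
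\end{proof}

\subsection{Unipotent symmetries}

Consider the substitutions
\[
h=h(\alpha,\beta,\gamma)\colon\quad x\mapsto x,\quad y\mapsto y+\alpha x,\quad z\mapsto z+\beta y+\gamma x.
\]
Those of the form $h(-2\beta,\beta,-\beta^2)$ form a group $N\simeq\Ga$, which fixes $y^2+4xz$.

\begin{lem}\label{lem:unip}
Let $f$ be normalized, and let $R$ be the group of all $h$ with $f\circ h=f$.
\begin{enumerate}
\item If $c\ne6$, then $R$ is trivial.
\item If $R$ is infinite, then $f$ is equivalent to some $f_{6,a,b}$ with $4a=0$.
\item Let $f=f_{6,0,b}$. Then $N$ fixes $f$. Conversely, if $f\circ h$ and $f$ agree in weights $1$ and $2$, then $h\in N$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\delta=f\circ h-f$. It vanishes in weights $\le0$. In weight $1$ we have
\begin{equation}\label{eq:wt1}
\delta(xyz^2)=\alpha+2\beta,\qquad \delta(y^3z)=3\alpha+c\beta.
\end{equation}
If $\alpha=\beta=0$, then in weight $2$ we have
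\begin{equation}\label{eq:wt2}
\delta(xz^3)=3\gamma,\qquad \delta(y^2z^2)=2\gamma.
\end{equation}
So every $h\in R$ satisfies $\alpha=-2\beta$ and $(c-6)\beta=0$, and the homomorphism $\beta\colon R\to k$ is injective. This proves (1).

Now let $c=6$. By \eqref{eq:wt1} and \eqref{eq:wt2}, after composing $f$ with a suitable $h(\alpha,0,0)$ and then a suitable $h(0,0,\gamma)$, we may assume that $f(xyz^2)=0$ and $f(xz^3)=f(y^2z^2)$. Call the latter value $t$, and put $r=f(y^3z)$, $a=f(yz^3)$ and $b=f(z^4)$. For $h=h(-2\beta,\beta,\varepsilon-\beta^2)$, expanding and discarding the monomials of negative weight gives
\begin{align*}
\delta(xz^3)&=3\varepsilon, &
\delta(yz^3)&=t\beta+3r\beta^2,\\
\delta(y^2z^2)&=2\varepsilon+2r\beta, &
\delta(z^4)&=4a\beta+t(2\beta^2+4\varepsilon)+4r\beta^3+6\varepsilon^2.
\end{align*}
If $R$ is infinite, these four expressions vanish at pairs $(\beta,\varepsilon)$ with infinitely many values of $\beta$. From $\delta(yz^3)=0$ we get $t=3r=0$. Since $3\varepsilon=0$, the equation $\delta(z^4)=0$ becomes $4a\beta+4r\beta^3=0$, so $4a=4r=0$. Hence $r=0$, which proves (2).

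If $r=t=a=0$, the two expressions of weight $2$ vanish only for $\varepsilon=0$, and then all four vanish. Together with \eqref{eq:wt1}, this proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:quartics}}

\leavevmode

\noindent\textbf{Step A. Normal forms.}
Let $B$ be a Borel subgroup of $G_f^\circ$. It is non-trivial. By Lemma \ref{lem:flag}, we may assume that $f$ is normalized and $B$ is triangular. If $R$ is infinite, Lemma \ref{lem:unip} (2) applies. Otherwise $B$ is a torus with diagonal part $T$. After a unipotent triangular change of basis we have $B=T$. Then $f$ is an eigenvector of $T$, so $f=f_c$.

\smallskip
\noindent\textbf{Step B. The case $c\ne6$.}
The flags fixed by $T$ are the six coordinate flags. Since $f_c(x^2y^2)=f_c(y^2z^2)=0$, formula \eqref{eq:Delta} shows that only two of them are adapted to $f_c$. They are $F=(kx\subset kx+ky)$ and $\iota F$, and both have invariant $c$. A Borel subgroup of $G_{f_c}^\circ$ containing $T$ fixes one of them, so it equals $T$ by Lemma \ref{lem:unip} (1). Hence $G_{f_c}^\circ=T$.

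An equivalence between $f_c$ and $f_{c'}$, with $c,c'\ne1,6$, therefore normalizes $T$ and permutes $F$ and $\iota F$. It follows that $c=c'$. After composing with $\iota$ if necessary, the equivalence is triangular and normalizes $T$. It is then diagonal, so it lies in $T$. This proves (1).

\smallskip
\noindent\textbf{Step C. The case $c=6$.}
Let $p\ne2,5$, $f=f_{6,0,b}$ and $G=G_f$. We have $f\circ\tau_s=f_{6,0,s^4b}$, which gives the equivalence in (2). Let $H$ be the group of triangular elements of $G$. By Lemma \ref{lem:unip} (3), a product $h\tau_s$ lies in $H$ if and only if $h\in N$ and $s^4b=b$. Thus $H=N\rtimes\mu_4$ if $b\ne0$, and $H=N\rtimes T$ if $b=0$. Here $\tau_s$ acts on $N$ by $\beta\mapsto s^{-1}\beta$.

As $p\ne2$, the only flag fixed by $N$ is $F$. So $H$ contains every Borel subgroup of $G^\circ$ that contains $N$, and it contains the normalizer of $N$ in $G$. Therefore $H^\circ$ is a Borel subgroup of $G^\circ$ with normalizer $H$ in $G$. The conjugacy of Borel subgroups gives $G=G^\circ H$.

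If $b\ne0$, then $H^\circ=N$ is nilpotent, so $G^\circ=N$ and $G=H$. If $b=0$, then $G$ is connected with maximal torus $T$, so $\dim G\le3$. But $G$ contains $H$ and $\iota$, which generate the group $\PGL_2$ of the smooth conic $y^2+4xz=0$. Hence $G=\PGL_2$. \qed

\section{Conics and automorphisms}\label{sec:conics}

\begin{prop}\label{prop:Torelli}
Let $A$ and $A'$ be non-degenerate nets such that $X_A$ and $X_{A'}$ are $V_{22}$-varieties. Then $X_A\simeq X_{A'}$ if and only if $f_A$ and $f_{A'}$ are equivalent. Moreover, $\Aut(X_A)\simeq G_{f_A}$ as algebraic groups.
\end{prop}

\begin{proof}
Put $X=X_A$. The degree of a surface in $X$ is divisible by $22$, so $X$ contains no plane and no quadric surface. Consider the incidence scheme
\[
\cC=\{(\sigma,U)\mid\pi(\sigma)\in U\}\subset\P^2\times X.
\]

\noindent\textbf{Step A. The family $\cC\to\P^2$ is the universal conic on $X$.}
For $0\ne v\in V$, put $v^\perp=\ker(A(v,\cdot)\colon V\to W)$, and let $X_v\subset X$ be the subscheme of those $U$ that contain $v$. It is cut out in $\Gr(2,v^\perp/kv)$ by three linear equations.

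If $[v]\notin\pi(\P^2)$, then $\dim v^\perp=4$. So $X_v$ is a linear subspace of a plane, and hence lies in a line. If $[v]=[\pi(\sigma)]$, then $\sigma$ is unique, because every pencil of alternating forms on the six-dimensional space $V/kv$ has a degenerate member. In this case $\dim v^\perp=5$, and $X_v$ is the intersection of a quadric in $\P^5$ with a linear space of dimension at least $2$. As $X$ contains no plane or quadric surface, $X_v$ is a plane conic $C_\sigma$. Hence $\cC$ is flat over $\P^2$.

Conversely, let $C\subset X$ have Hilbert polynomial $2n+1$, so that $C$ is a plane conic. By Riemann--Roch, $\chi(\cU|_C)=3-2=1$. Thus
\[
H^0(\cU|_C)\subset V\otimes H^0(\cO_C)=V
\]
contains some $v\ne0$. Then $C\subset X_v$, so $C=C_\sigma$ with $[v]=[\pi(\sigma)]$. Suppose that $H^0(\cU|_C)$ contained a second independent vector $v'$. Then $C$ would lie in $\{U\in X\mid v,v'\in U\}$, which is a linear space, and $X$ would contain a plane. So $H^0(\cU|_C)=kv$.

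Therefore $\sigma\mapsto C_\sigma$ is a bijective morphism from $\P^2$ to the reduced Hilbert scheme of conics on $X$. Its inverse sends $C$ first to the line $kv=H^0(\cU|_C)$, and then to the kernel of the map $W^*\to V^*$, $\sigma\mapsto A_\sigma v$. The first step is a morphism by Grauert's theorem, and the second because this map has constant rank $2$. So $\P^2$ is the reduced Hilbert scheme, with universal family $\cC$.

\smallskip
\noindent\textbf{Step B. The family $\cC$ determines $I_A$.}
Let $\Gamma_U\subset\P^2$ be the fiber of $\cC$ over $U\in X$. In a basis of $V$ that begins with a basis of $U$, we have
\[
A=\begin{pmatrix}0&M\\-M^t&*\end{pmatrix}
\]
with $M$ of size $3\times4$. The scheme $\Gamma_U$ is defined by the last four entries of $\pi$, which are the maximal minors of $M$ up to sign. Their ideal has height at most $2$, so $\Gamma_U\ne\emptyset$.

Since $\dim\cC=3$, the scheme $\Gamma_U$ is finite for general $U$. For such $U$ the ideal of minors is Cohen--Macaulay by the Hilbert--Burch theorem, and hence saturated. So the cubics containing $\Gamma_U$ are exactly the $\xi(\pi)$, where $\xi\in V^*$ vanishes on $U$. In particular $\Gamma_U$ determines $U$. No non-zero $v$ lies in all such $U$, because $\dim X_v\le1$. Hence these cubics span $I_A$ as $U$ varies.

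\smallskip
\noindent\textbf{Step C. Conclusion.}
By Step A, an isomorphism $\psi\colon X_A\to X_{A'}$ induces $g\in\Aut(\P^2)$ with $g(\Gamma_U)=\Gamma'_{\psi(U)}$. By Step B, $g^*I_{A'}=I_A$, and $g$ determines $\psi$.

Conversely, suppose that $g^*I_{A'}=I_A$, and write $\pi_{A'}\circ g=\rho\,\pi_A$. By Lemma \ref{lem:net} (2) for $A$ and $g^*A'$, the map $\rho$ sends $X_A$ onto $X_{A'}$. It sends $C_\sigma$ to $C'_{g(\sigma)}$, so it induces $g$. Thus the two constructions are mutually inverse. For $A=A'$ both are morphisms of algebraic groups. The assertions now follow from Lemma \ref{lem:net} (1).
\end{proof}

\section{$V_{22}$-varieties with large automorphism group}\label{sec:V22}

\subsection{Explicit models}

Let $d=c-1\ne0$, and put
\[
A=\begin{pmatrix}
0&bdz&adz&0&0&-dz&dy\\
-bdz&0&0&0&-dz&dy&-dx\\
-adz&0&0&-z&y&-dx&0\\
0&0&z&0&-x&0&0\\
0&dz&-y&x&0&0&0\\
dz&-dy&dx&0&0&0&0\\
-dy&dx&0&0&0&0&0
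\end{pmatrix},\quad
P=\begin{pmatrix}
x^3\\x^2y\\x(y^2-xz)\\y(y^2-cxz)\\z(y^2-xz)\\yz^2-ax^2z\\z^3-axyz-bx^2z
\end{pmatrix}.
\]
Multiplying out gives $AP=0$. The entries of $P$ have no common zero in $\P^2$, and $A$ has rank $6$ at $(1:0:0)$. So the column of Pfaffians of $A$ is a non-zero constant multiple of $P$, and $A$ is non-degenerate. The quartic $f_{c,a,b}$ kills the product of each entry of $P$ with $x$, $y$ and $z$. Hence $f_A=f_{c,a,b}$. We write $X_{c,a,b}=X_A$ and $X_c=X_{c,0,0}$.

\begin{prop}\label{prop:smooth}
The scheme $X_{c,a,b}$ is a $V_{22}$-variety if and only if $c\ne2$.
\end{prop}

\begin{proof}
\textbf{Step A. Two tangent spaces.}
Put $U_{ijl}=\langle e_i,e_j,e_l\rangle$. The points $U_{567}$ and $U_{467}$ lie on $X_{c,a,b}$. For $m=5,4$ and $\phi\colon U_{m67}\to V/U_{m67}$, write
\[
\phi(e_7)=\sum\lambda_ie_i,\qquad \phi(e_6)=\sum\mu_ie_i,\qquad \phi(e_m)=\sum\nu_ie_i\qquad(i\ne m,6,7).
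\]
Comparing the coefficients of $z,y,x$ in \eqref{eq:tangent} gives the following equations.
\[
\begin{array}{c|lll}
(v,v')&z&y&x\\\hline
(e_6,e_7)&\lambda_1=0&\mu_1=\lambda_2&\mu_2=\lambda_3\\\hline
(e_5,e_7)&\lambda_2=0&\lambda_3=d\nu_1&\lambda_4=d\nu_2\\
(e_5,e_6)&\mu_2=\nu_1&\mu_3=d\nu_2&\mu_4=d\nu_3\\\hline
(e_4,e_7)&\lambda_3=0&\nu_1=0&\lambda_5=-d\nu_2\\
(e_4,e_6)&\mu_3=d\nu_1&\nu_2=0&\mu_5=-d\nu_3
\end{array}
\]
At $U_{567}$ the first three rows apply. They express all $\lambda_i,\mu_i$ in terms of $\nu_1,\dots,\nu_4$ and leave the single condition $\nu_1=d\nu_1$, that is,
\[
(c-2)\nu_1=0.
\]
If $c=2$, the tangent space has dimension $4$, so $X_{2,a,b}$ is not a smooth threefold. Assume from now on that $c\ne2$. Then the tangent space at $U_{567}$ has coordinates $\nu_2,\nu_3,\nu_4$. At $U_{467}$ the first row and the last two rows apply, and the tangent space has coordinates $\lambda_2,\nu_3,\nu_5$.

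\smallskip
\noindent\textbf{Step B. The case $a=b=0$.}
Let $\Gm$ act on $V$ by $e_i\mapsto s^ie_i$. The variables $z,y,x$ occur in $A_{ij}$ only for $i+j=7,8,9$ respectively, so the action preserves $X_c$. The fixed points are the coordinate subspaces on which $A$ vanishes. Such a subspace contains at most one of $e_3,e_4,e_5$, and it cannot meet both $\{e_1,e_2\}$ and $\{e_6,e_7\}$. Since $A_{25},A_{36}\ne0$, the fixed points are
\[
U_{567},\quad U_{467},\quad U_{124},\quad U_{123}.
\]
The exchange $e_i\leftrightarrow e_{8-i}$, $x\leftrightarrow z$ sends $A$ to $-A$ and reverses this list. By Step A, the four tangent spaces have dimension $3$, with weights
\[
(-3,-2,-1),\quad(-5,-1,1),\quad(5,1,-1),\quad(3,2,1).
\]
The locus where the tangent space has dimension greater than $3$ is closed and $\Gm$-stable. It has no fixed point, so it is empty. Thus $X_c$ is smooth of pure dimension $3$, with $-K$ ample.

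By \cite{BB}, $X_c$ is paved by affine spaces, one for each fixed point, of dimension equal to the number of positive weights. These dimensions are $0,1,2,3$, so the $\ell$-adic Betti numbers $b_0$ and $b_2$ equal $1$. Hence $X_c$ is connected and has Picard rank one. Bott's residue formula \cite{EG}, summed over the weights $(n_1,n_2,n_3)$ at the fixed points, gives
\[
(-K)^3=\sum\frac{(n_1+n_2+n_3)^3}{n_1n_2n_3}=36-25-25+36=22.
\]
The index is one because $22$ is cube-free.

\smallskip
\noindent\textbf{Step C. The general case.}
The schemes $X_{c,s^3a,s^4b}$ form a projective family over the $s$-line. The above action of $\Gm$ on $V$ identifies all fibers over $s\ne0$. By Step B and the Jacobian criterion, the family is smooth over a neighborhood of $s=0$. So $X_{c,a,b}$ is a smooth threefold with $-K$ ample and with the same $b_0$, $b_2$ and $(-K)^3$ as $X_c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

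By Propositions \ref{prop:smooth} and \ref{prop:Torelli} and Theorem \ref{thm:quartics}, the following are pairwise non-isomorphic $V_{22}$-varieties with the stated automorphism groups.
\begin{equation}\label{eq:list}
\begin{array}{l|l|l}
X&\text{condition}&\Aut(X)\\\hline
X_6&p\ne2,5&\PGL_2\\
X_{6,0,1}&p\ne2,5&\Ga\rtimes\mu_4\\
X_c&c\in k\setminus\{1,2,6\}&\Gm\rtimes\Z/2\Z
\end{array}
\end{equation}

Let $X$ be a $V_{22}$-variety with $\dim\Aut(X)\ge1$. Write $X\simeq X_A$ by Theorem \ref{thm:Mukai}. Then $\dim G_{f_A}\ge1$ by Proposition \ref{prop:Torelli}. By Theorem \ref{thm:quartics} and Lemma \ref{lem:net}, we have $X\simeq X_{c,a,b}$, where either $a=b=0$, or $c=6$ and $4a=0$. Here $c\ne1$ by \eqref{eq:Delta}, and $c\ne2$ by Proposition \ref{prop:smooth}. So $c=6$ forces $p\ne2,5$. In that case $a=0$, and we may take $b\in\{0,1\}$. Therefore $X$ appears in \eqref{eq:list}.

Finally, $c\mapsto(c-1:c-2)$ is an automorphism of $\P^1$ over $\Z$. It sends $1,\infty,6,2$ to $(0:1),(1:1),(5:4),(1:0)$, which gives the bijection in (3). This bijection involves no choices: $c$ is the invariant of the quartic of $X$ at either adapted flag fixed by $\Aut(X)^\circ$. \qed

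\subsection{A variant without Theorem \ref{thm:Mukai}}

Let $p>0$. We give a second proof that the list \eqref{eq:list} is complete. Steps A and B below follow \cite[Section 3]{IKTT}, which builds on \cite{Pro,KPS}. Step C, a count in the manner of the Ax--Grothendieck theorem, makes the inverse two-ray game unnecessary. We quote two facts.

(i) A $V_{22}$-variety $X$ contains a line, since it lifts to characteristic zero \cite[Proposition 10.10]{Tan2}, where lines exist \cite{Sho}. The blow-up of any line $L\subset X$ has a flop, which is the blow-up of a smooth rational quintic curve $Z$ on a quintic del Pezzo threefold $Y$ (\cite[Sections 5 and 8]{Tan2}, \cite[Theorem 1.1]{Tan3}). Flops and extremal contractions are unique. So $(Y,Z)$ determines $X$, and a non-trivial action of $\Ga$ or $\Gm$ on $(X,L)$ induces one on $(Y,Z)$.

(ii) By \cite[Definition-Proposition 3.12 and Proposition 4.1]{V5}, the threefold $Y\subset\P^6$ is unique, and $\Aut(Y)$ is $\PGL_2$ for $p\ne2$ and $\SL_2$ for $p=2$. The equations and matrices given there, in coordinates $a_0,\dots,a_6$, show the following.
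\begin{itemize}
\item The points of $Y$ with $a_6=0\ne a_5$ are the $Q(\xi,\eta)=(\xi\eta-\eta^5:\xi:\eta^3:\eta^2:\eta:1:0)$.
\item A maximal torus $T_Y$ acts by $\operatorname{diag}(s^6,\dots,s,1)$. Its Weyl group reverses the coordinates up to scalars.
\item A maximal unipotent subgroup $\{\omega_t\}$ fixes no hyperplane pointwise. If $p=2$, the entries of $\omega_t$ have degree at most $3$ in $t$. If $p\ne2$, then $\omega_t(a_0,\dots,a_6)$ has degree $6$ when $a_6\ne0$ and at most $4$ when $a_5=a_6=0$, and $\omega_tQ(\xi,0)=Q(\xi+20t^4,2t)$.
\end{itemize}

Suppose that $\dim\Aut(X)\ge1$. Then $\Aut(X)$ contains $\Ga$ or $\Gm$, and this subgroup preserves a line by Borel's theorem. So we may assume that $Z$ is stable under $\{\omega_t\}$ or $T_Y$. Every section of $Y$ by a $\P^4$ is a quintic curve of arithmetic genus one, so the span of $Z$ is a hyperplane. In particular $Z$ is not fixed pointwise, and it is the closure of an orbit.

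\smallskip
\noindent\textbf{Step A. The group $\Ga$.}
The degree in $t$ of the orbit map is a positive multiple of $5$. Hence $p\ne2$, and $Z$ is the closure of the orbit of some $Q(\xi,0)$. Also $p\ne5$, since otherwise $Z$ lies in $\{a_6=a_1-\xi a_5=0\}$. Using $T_Y$, we may assume that $\xi\in\{0,1\}$. So at most two $V_{22}$-varieties admit a non-trivial $\Ga$-action. They must be $X_6$ and $X_{6,0,1}$.

\smallskip
\noindent\textbf{Step B. The group $\Gm$.}
Exactly six coordinates are non-zero on the orbit, and they are consecutive because $\deg Z=5$. So $Z$ is equivalent to the closure $Z_u$ of $T_Y\cdot Q(u,1)$ for some $u\ne0,1$. By the conjugacy of maximal tori, an equivalence between $Z_u$ and $Z_{u'}$ may be taken to normalize $T_Y$. It preserves $\{a_6=0\}$, so it lies in $T_Y$, and $u=u'$.

\smallskip
\noindent\textbf{Step C. Counting.}
For $c\ne1,2$, the line through $U_{567}$ and $U_{467}$ lies on $X_c$ and is $\Gm$-stable. By Step B it yields a well-defined parameter $u=\theta(c)$. The map
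\[
\theta\colon k\setminus\{1,2\}\to k\setminus\{0,1\}
\]
is injective, because the $X_c$ are pairwise non-isomorphic. It commutes with all field automorphisms of $k$, including the Frobenius. So it maps $\F_q\setminus\{1,2\}$ into $\F_q\setminus\{0,1\}$, and hence onto it, for every power $q$ of $p$. By injectivity, it sends elements transcendental over $\F_p$ to transcendental elements, and the automorphisms of $k$ permute these transitively. Hence $\theta$ is surjective. By (i), every $V_{22}$-variety with a non-trivial $\Gm$-action is isomorphic to some $X_c$. \qed

\end{document}
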